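\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{definition}
\newtheorem{rmrk}{Remark}
\newtheorem{example}{Example}
\newcommand{\Fq}{\mathbb{F}_q}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Bandwidth Adaptive Exact Repair from a Single\\ Product Matrix Code over a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum storage regenerating (MSR) code is bandwidth adaptive if it repairs a failed node optimally for several different numbers of helpers. Mahdaviani, Mohajer and Khisti proved that such codes exist for $2(k-1),\dots,(\delta+1)(k-1)$ helpers, with subpacketization level $(k-1)\lcm(1,\dots,\delta)$. We give a short proof of their theorem. We use the ordinary Product Matrix code, with coefficients in a ring of truncated power series. Data reconstruction then needs no induction, and repair for every number of helpers follows from one identity and a count of roots.

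The proof applies to every field over which the original construction is valid, and also to every field of size $q\ge 2n-1$, where $n$ is the number of nodes. Separately, we show that neither the original construction nor any linear scheme of its kind works over all fields of size $q\ge n$.
\end{abstract}

\section{Introduction}

A distributed storage system spreads a file over $n$ nodes so that any $k$ of them determine it. When a node fails, its $\alpha$ symbols are rebuilt from data sent by $d$ helper nodes. If the file has the largest possible size, $k\alpha$, each helper has to send at least $\alpha/(d-k+1)$ symbols \cite{Dimakis}. Codes that meet this bound are called \emph{minimum storage regenerating} (MSR) codes. Since the number of available helpers varies over time, one would like a single code to meet the bound for several values of $d$.

Mahdaviani, Mohajer and Khisti \cite{MMK} achieved this for $d=2(k-1),\dots,(\delta+1)(k-1)$ with $\alpha=(k-1)z$, where $z=\lcm(1,\dots,\delta)$. They arrange $2z$ symmetric matrices in a block tridiagonal message matrix. To reconstruct the data, they run the Product Matrix (PM) decoder of Rashmi, Shah and Kumar \cite{RSK} $z$ times, cancelling interference between the runs. To repair a node, they partition the message matrix according to $d$, invert a sequence of generalized Vandermonde matrices, and carry an interference term from each part to the next.

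In this work we replace the block structure by one scalar per node. In the PM code, a node stores a slice of $A+\lambda B$, where $A$ and $B$ are symmetric and $\lambda$ depends on the node. We take the coefficients in $\Fq[t]/(t^z)$ and replace $\lambda$ by
\[
\lambda+t/\lambda .
\]
The result is still a PM code, so its reconstruction needs no new argument. For repair, a helper computes one ring element, which does not depend on $d$, and sends every $m$-th coefficient of it when $d=(m+1)(k-1)$. These coefficients are expressed directly in terms of the lost content. Thus the proof has no partition of the message, no matrix to invert, and no interference term to carry.

Section~\ref{sec:model} states the model and the theorem, and Section~\ref{sec:related} reviews earlier work. The whole proof is in Section~\ref{sec:scheme}. Section~\ref{sec:disc} and the appendix contain further results, mainly on the field size, which the proof does not use.

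\section{Model and Main Results}\label{sec:model}

\subsection{Model}

We use the model of \cite{MMK}. All symbols belong to a finite field $\Fq$.

\begin{defn}[Bandwidth Adaptive MSR Code]
Let $D$ be a set of integers. A bandwidth adaptive MSR code with exact repair encodes a file of $F=k\alpha$ symbols into $n$ nodes of $\alpha$ symbols each, with two properties.
\begin{itemize}
\item \emph{Data Reconstruction:} The contents of any $k$ nodes determine the file.
\item \emph{Repair:} For every $d\in D$, every node $f$ and every set of $d$ other nodes, the content of $f$ is determined by $\beta(d)=\alpha/(d-k+1)$ symbols computed by each of these $d$ helpers.
\end{itemize}
The number $\alpha$ is the \emph{subpacketization level}.
\end{defn}

No larger file can be recovered from $k$ nodes, so $k\alpha$ is also the total storage capacity.

\subsection{Main Results}

\begin{thm}[{\cite[Theorem 1]{MMK}}]\label{thm:main}
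Let $n$, $k$ and $\delta$ be positive integers. Over a field $\Fq$ with $q\ge n$, there is a bandwidth adaptive MSR code with
\[
\alpha=(k-1)\lcm(1,\dots,\delta),\qquad F=k\alpha,
\]
in which, for each $m\in\{1,\dots,\delta\}$, any $d_m=(m+1)(k-1)$ helpers repair any other node exactly by sending $\beta(d_m)=\alpha/(d_m-k+1)$ symbols each.
\end{thm}

For $k=1$ nothing is stored, so we assume $k\ge2$. We prove the theorem over every field with
\begin{equation}\label{eq:field}
q>n\cdot\gcd(k-1,q-1),
\end{equation}
and in particular whenever $q>n(k-1)$. This includes every field over which the code of \cite{MMK} is valid. Proposition~\ref{prop:field} adds every field with $q\ge 2n-1$.

Section V-A of \cite{MMK} goes further and asserts that \emph{every} field with $q\ge n$ can be used. We do not prove that assertion, and it does not hold for the code of \cite{MMK}, which loses data when \eqref{eq:field} fails (Section~\ref{sec:fieldsize}). By Proposition~\ref{prop:no}, it is false for the whole class of linear schemes in which a helper's message does not depend on who the other helpers are.

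\section{Related Works}\label{sec:related}

Cadambe \emph{et al.} \cite{Cadambe} obtained bandwidth adaptive exact repair at the MSR point asymptotically. Ye and Barg \cite{YB} gave explicit codes of every rate, with $\alpha$ exponential in $n$. These results do not give the value of $\alpha$ in Theorem~\ref{thm:main}. The only earlier proof of that theorem known to us is the one in \cite{MMK} and its conference version \cite{MMKconf}.

The PM code is due to Rashmi, Shah and Kumar \cite{RSK}, and our proof of Theorem~\ref{thm:dc} is their reconstruction argument, read over a ring. The description of PM codes by symmetric polynomials is also known. See Duursma and Wang \cite{DW}, and Wang \emph{et al.} \cite{Wang}, who attribute it to Eid and Duursma. Hou \emph{et al.} \cite{BASIC} used PM codes over a different polynomial quotient ring to make the arithmetic cheaper. Lin \emph{et al.} \cite{Lin} changed the PM encoding matrix to reduce the field size, which is also the aim of Proposition~\ref{prop:field}.

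The closest work is \cite{MMK} itself. Up to scaling, its code is a special case of the one below (Remark~\ref{rem:same}). Our contribution to Theorem~\ref{thm:main} is to recognize this code as a single PM code over a ring, and to derive its repair from identity \eqref{eq:key}.

\section{Coding Scheme}\label{sec:scheme}

Put
\[
r=k-1,\qquad z=\lcm(1,\dots,\delta),\qquad R=\Fq[t]/(t^z),
\]
and write $[t^j]$ for the coefficient of $t^j$. An element of $R$ consists of $z$ symbols, and it is invertible if its constant term is non-zero. A polynomial over $R$ of degree less than $r$ with $r$ distinct roots in $\Fq$ is zero, as one sees by taking each coefficient $[t^j]$ separately.

\subsection{Coding for Storage}

Label the nodes by a set $E\subseteq\Fq$ of size $n$, and fix $\lambda\in\Fq[x]$ such that
\begin{equation}\label{eq:lambda}
\deg\lambda=r,\quad\text{and the values }\lambda(a),\ a\in E,\text{ are distinct and non-zero.}
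\end{equation}
Under \eqref{eq:field} we can use $\lambda(x)=x^r$, which takes $(q-1)/\gcd(r,q-1)\ge n$ non-zero values.

The file is a pair of symmetric polynomials $A,B\in R[x,y]$ of degree less than $r$ in each variable. Node $a$ stores
\begin{equation}\label{eq:code}
C_a(y)=A(a,y)+\Big(\lambda(a)+\frac{t}{\lambda(a)}\Big)B(a,y).
\end{equation}
A node therefore holds $rz=\alpha$ symbols, and the file has $2\binom{r+1}{2}z=k\alpha$ symbols. Since $A$ and $B$ are symmetric, any two nodes $h$ and $f$ satisfy
\begin{equation}\label{eq:key}
C_h(f)-C_f(h)=\big(\lambda(h)-\lambda(f)\big)\Big(1-\frac{t}{\lambda(h)\lambda(f)}\Big)B(h,f).
\end{equation}

\subsection{Data Reconstruction}

\begin{thm}\label{thm:dc}
The contents of any $k$ nodes determine $A$ and $B$.
\end{thm}

\begin{proof}
By linearity, it suffices to show that $A=B=0$ if $C_h=0$ for all $h$ in a set $K$ of $r+1$ nodes. For distinct $h,f\in K$, both factors in front of $B(h,f)$ in \eqref{eq:key} are invertible, so $B(h,f)=0$. Hence, for each $h\in K$, the polynomial $B(h,y)$ has $r$ roots and is zero. By \eqref{eq:code}, so is $A(h,y)$. As $A$ and $B$ have degree less than $r$ in $x$, they are zero.
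\end{proof}

\subsection{Bandwidth Adaptive Exact Repair}

Let $f$ be the failed node, and put $u(x)=\lambda(f)\lambda(x)$, a polynomial of degree $r$. Helper $h$ computes
\[
\rho_h=\frac{C_h(f)}{1-t/u(h)}\in R .
\]

\begin{thm}\label{thm:repair}
Let $m$ divide $z$, and let $H$ be any set of $(m+1)r$ helpers. If each $h\in H$ sends the $z/m$ symbols
\[
[t^{m-1}]\rho_h,\quad [t^{2m-1}]\rho_h,\quad\dots,\quad[t^{z-1}]\rho_h,
\]
then the symbols sent determine $C_f$.
\end{thm}

\begin{proof}
By linearity, it suffices to show that some symbol sent is non-zero if $C_f\neq0$. Let $s$ be the largest multiple of $m$ such that $s<z$ and $t^s$ divides $C_f$. Then $s+m\le z$, and the polynomials
\[
c_j(x)=[t^{s+j}]\,C_f(x),\qquad 0\le j<m,
\]
are not all zero. Put $b(x)=[t^{s+m-1}]\,B(x,f)$. Dividing \eqref{eq:key} by $1-t/u(h)$ gives
\begin{equation}\label{eq:rho}
\rho_h=C_f(h)\Big(1+\frac{t}{u(h)}+\frac{t^2}{u(h)^2}+\cdots\Big)+\big(\lambda(h)-\lambda(f)\big)B(h,f).
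\end{equation}
So the symbol $[t^{s+m-1}]\rho_h$ sent by $h$ equals $P(h)/u(h)^{m-1}$, where
\begin{equation}\label{eq:P}
P=c_0+c_1u+\dots+c_{m-1}u^{m-1}+b\,\big(\lambda-\lambda(f)\big)u^{m-1}\in\Fq[x].
\end{equation}
Number the terms of \eqref{eq:P} from $0$ to $m$. Since $b$ and the $c_j$ have degree less than $r$, term $j$ is either zero or has degree in $[jr,(j+1)r)$. These intervals are disjoint, so $P$ is non-zero, of degree less than $(m+1)r=|H|$. Hence $P(h)\ne0$ for some $h\in H$.
\end{proof}

Every $m\le\delta$ divides $z$, and $z/m=\alpha/(d_m-k+1)$. Theorems~\ref{thm:dc} and~\ref{thm:repair} therefore prove Theorem~\ref{thm:main}.

\begin{rmrk}
The proof also gives a decoder. If $C_f$ is known modulo $t^s$, subtract the contribution of this known part from \eqref{eq:rho} and interpolate $P$. Polynomial division in \eqref{eq:P} then yields $C_f$ modulo $t^{s+m}$.
\end{rmrk}

\begin{rmrk}\label{rem:same}
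Take $\lambda(x)=x^r$, and let $S_{2j+1}$ and $S_{2j+2}$ be the coefficient matrices of $[t^j]A$ and $[t^j]B$. Then $a^{jr}[t^j]C_a$ is block number $j+1$ of node $a$ in the code of \cite{MMK}. Our repair symbols are scaled partial sums of the repair symbols used there.
\end{rmrk}

\begin{example}
Let $n=7$, $k=3$ and $\delta=2$, so that $r=z=2$. Take $q=17$, $E=\{1,\dots,7\}$ and $\lambda(x)=x^2$. Writing a subscript $j$ for $[t^j]$, we have
\[
\rho_h=C_{h,0}(f)+\Big(C_{h,1}(f)+\frac{C_{h,0}(f)}{f^2h^2}\Big)t .
\]
Four helpers send both coefficients, while six helpers send only the second. Multiplied by $f^2h^2$, the second coefficient is the value at $h$ of
\[
C_{f,0}(x)+f^2x^2\,C_{f,1}(x)+f^2x^2(x^2-f^2)\,B_1(x,f).
\]
Six values determine this polynomial of degree at most five, and with it the lost linear polynomials $C_{f,0}$ and $C_{f,1}$.
\end{example}

\section{Discussion and Properties}\label{sec:disc}

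\subsection{Field Size Requirement}\label{sec:fieldsize}

The field enters the proof only through \eqref{eq:lambda}. The freedom to choose $\lambda$ gives a bound that does not depend on $k$.

\begin{prop}\label{prop:field}
Condition \eqref{eq:lambda} can be met, and so Theorem~\ref{thm:main} holds, over every field with $q\ge2n-1$.
\end{prop}

\begin{proof}
Note that $q>n$. For $r=1$ take $\lambda(x)=x$. For $r\ge2$, each pair of distinct elements of $\Fq$ receives equal values under $x^r+cx$ for exactly one $c\in\Fq$. So for some $c$ there are at most $\binom q2/q=(q-1)/2$ such pairs. Deleting one element of each pair leaves at least $(q+1)/2\ge n$ elements with distinct values. Let $E$ consist of $n$ of them, and subtract from $x^r+cx$ a constant that is not among its values on $E$.
\end{proof}

The code of \cite{MMK} uses $\lambda(x)=x^r$ and asks only that the labels be distinct and non-zero. However, its reconstruction step needs their $r$-th powers to be distinct, which is possible only under \eqref{eq:field}. No other decoder avoids this. Suppose that $a^r=b^r$ for two nodes $a\ne b$, and let $g$ be the monic polynomial of degree $k-2$ that vanishes at $k-2$ further nodes. For the non-zero file
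\[
B=t^{z-1}g(x)g(y),\qquad A=-a^rB,
\]
node $h$ stores $t^{z-1}(h^r-a^r)g(h)g(y)$, which is zero on all $k$ of these nodes. This happens in the running example of \cite{MMK}, where $k=3$ and $4^2=7^2$ in $\mathbb{F}_{11}$.

The obstruction is not particular to this code. Say that a code has \emph{fixed linear repair} if its encoding is $\Fq$-linear and each helper applies to its content a linear map that depends only on that helper, the failed node and $d$. The codes of \cite{RSK}, \cite{MMK} and this paper all have this property.

\begin{prop}\label{prop:no}
Let $q>400$ be a prime, $n\ge q-1$, $k=3$ and $\delta=1$. No code over $\Fq$ with fixed linear repair has the parameters of Theorem~\ref{thm:main}.
\end{prop}

The proof is in the appendix. It does not exclude non-linear schemes, or schemes in which a helper's message depends on the whole helper set.

\subsection{Subpacketization Level}

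Theorem~\ref{thm:repair} uses only the fact that $m$ divides $z$. So for any finite set $I$ of positive integers, taking $z=\lcm(I)$ gives optimal repair from $(m+1)(k-1)$ helpers for all $m\in I$, with $\alpha=(k-1)\lcm(I)$. This value is the least possible, because $\beta(d)=\alpha/(m(k-1))$ has to be an integer for each $m\in I$.

\section{Conclusion}

The PM code over $\Fq[t]/(t^z)$ with node scalars $\lambda+t/\lambda$ is a bandwidth adaptive MSR code. Both reconstruction and repair follow from identity \eqref{eq:key} by counting roots. This proves the theorem of \cite{MMK} over every field for which the original code is valid, and over every field with $q\ge2n-1$. We leave open which of the remaining fields with $n\le q\le 2n-2$ admit codes with these parameters.

\appendices
\section{Proof of Proposition \ref{prop:no}}

We use the following theorem of Segre and Thas \cite{Segre,Thas}; see \cite{BL} for an exposition of the subject. \emph{If $q$ is odd, a set of more than $q-\sqrt q/4+3$ points of $\mathbb{P}^3(\Fq)$, no four of them coplanar, lies on a twisted cubic, that is, on a projective image of $\{(x^3:x^2y:xy^2:y^3)\}$.} For $q>400$ this applies to sets of $q-2$ points.

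Throughout, $q>400$ is prime. A \emph{pencil} is a two-dimensional space of binary forms over $\Fq$ of the same degree, and $\mathcal L$ is the pencil of linear forms. A form \emph{splits} if it is a product of linear forms over $\Fq$.

\begin{lem}\label{lem:pencil}
Let $L$ be a pencil of cubic forms, and let $S\subseteq\mathbb{P}^1(\Fq)$ have at least $q-4$ points. Suppose that no non-zero member of $L$ vanishes at two points of $S$, and that each point of $S$ is a root of a non-zero member that splits. Then $L=Q\mathcal L$ for a quadratic form $Q$ with no root in $S$.
\end{lem}

\begin{proof}
Write $L=QL'$, where $Q$ is the greatest common divisor of $L$ and the forms in $L'$ have degree $e\in\{1,2,3\}$. Up to scalars, each point of $\mathbb{P}^1(\Fq)$ is a root of exactly one non-zero member of $L'$. By the hypotheses, $Q$ has no root in $S$, and the members of $L'$ belonging to the points of $S$ are distinct and split. At most five of them have a root outside $S$. The others are, up to scalars, $e$-th powers of pairwise non-proportional linear forms. For $e=2$ or $3$, three such powers are independent, because the characteristic exceeds $3$. Hence $e=1$.
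\end{proof}

Suppose that the code exists. It has $\alpha=2$, $d=4$ and $\beta=1$, and after discarding nodes we may assume $n=q-1$. Let $V=\Fq^6$ be the space of files. Let $W_h\subset V^*$ be the span of the two functionals stored by node $h$, and let $s_{hf}\in W_h$ be the functional it sends to $f$. Any three of the spaces $W_h$ have direct sum $V^*$, and $W_f$ lies in the span of any four of the $s_{hf}$.

\emph{Step 1: The repair spaces.} Take four helpers $a,b,c,e$ of $f$. We have $s_{af}\neq0$, since otherwise $W_f$ would have dimension at most one modulo $W_b+W_c$. Likewise $s_{bf}\ne0$. So the four functionals sent are a basis of
\begin{equation}\label{eq:Sigma}
\Sigma_f=W_f\oplus\langle s_{af}\rangle\oplus\langle s_{bf}\rangle .
\end{equation}
Exchanging the helpers one at a time shows that $\Sigma_f$ does not depend on them. Let $U_f\subset V$ be its annihilator, which has dimension two.

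We claim that $U_f\cap U_g=0$ for $f\ne g$. A non-zero $v$ in the intersection is annihilated by $W_f+W_g$, and hence not by all of $W_h$, for any $h\ne f,g$. As $s_{hf}$ and $s_{hg}$ both annihilate $v$, they are proportional. Then $\Sigma_f=\Sigma_g=W_f\oplus W_g$. This is impossible, because the last space does not contain $s_{hf}$.

\emph{Step 2: The pencil of a helper.} Fix $f$. Any four of the $q-2$ functionals $s_{hf}$ are a basis of $\Sigma_f$. By the Segre--Thas theorem, there are distinct points $p_h\in\mathbb{P}^1(\Fq)$, $h\neq f$, and a linear map $\pi$ from $V$ onto the binary cubic forms, with kernel $U_f$, such that $s_{hf}(v)=0$ exactly when $\pi(v)$ vanishes at $p_h$.

Let $g\ne f$. By Step 1, $\pi(U_g)$ is a pencil. All its members vanish at $p_g$, since $s_{gf}\in W_g$. A pencil of cubics has at most two common roots, so the set $S$ of points $p_h$ that are not common roots has size at least $q-4$. For $p_h\in S$, the functional $s_{hg}$ annihilates $U_g$ and $s_{hf}$ does not, so the two span $W_h$. Thus, if $v\in U_g$ and $\pi(v)$ vanishes at two points of $S$, then $v$ is annihilated by the spaces of three nodes and is zero. A member that vanishes at one point of $S$ also vanishes at $p_g$, so it splits. Lemma~\ref{lem:pencil} now gives
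\[
\pi(U_g)=\ell_g\ell'_g\,\mathcal L
\]
for linear forms $\ell_g$ and $\ell'_g$, where $\ell_g$ vanishes at $p_g$.

\emph{Step 3: The pencil of the failed node.} Let $N\supset U_f$ be the annihilator of $W_f$. Then $\pi(N)$ is a pencil, and by \eqref{eq:Sigma} none of its non-zero members vanishes at two of the $p_h$. For $g\neq f$ we have $N\cap U_g\ne0$, because the non-zero element $s_{fg}$ of $W_f$ annihilates $U_g$. So $\pi(N)$ contains a non-zero multiple of $\ell_g\ell'_g$, which splits and vanishes at $p_g$. By Lemma~\ref{lem:pencil}, $\pi(N)=Q\mathcal L$, where $Q$ vanishes at no $p_h$. That multiple of $\ell_g\ell'_g$ is therefore proportional to $Q\ell_g$, and so $\ell'_g$ divides $Q$.

Evaluating $\pi(v)$ at a root of $Q$ in $\mathbb{P}^1(\Fq)$ defines a non-zero functional on $V$. It annihilates $N$, so it lies in $W_f$. Since $Q$ has at most two roots, $W_f$ contains a set of at most two non-zero functionals such that each $U_g$, $g\ne f$, is annihilated by one of them.

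\emph{Step 4: Counting.} Apply this conclusion to three nodes $f_1,f_2,f_3$. Among nine other nodes there are two, $g$ and $g'$, such that $U_g$ and $U_{g'}$ are annihilated by the same non-zero element of $W_{f_i}$ for each $i=1,2,3$. These three functionals are independent, so $\dim(U_g+U_{g'})\le3$. This contradicts $U_g\cap U_{g'}=0$. \qed

\end{document}
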